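\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}

\title[Equal totients for almost all shifts]
{Equal Values of Euler's Totient Function for Almost All Shifts and on Long Progressions}
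\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write
\[
 S_h^\varphi(x)=\#\{n\le x:\varphi(n)=\varphi(n+h)\}.
\]
Erd\H os, Pomerance and S\'ark\"ozy conjectured that
$S_1^\varphi(x)\ge x^{1-o(1)}$. We prove the corresponding lower bound for
almost all shifts, odd as well as even: if $\delta>0$ is fixed and
$x^\delta\le H\le x^{1-\delta}$, then
\[
 S_h^\varphi(x)\ge x^{1-\delta}
\]
for all but $o(H)$ integers $h\le H$. Exceptional shifts exist, and their number
admits no power saving. The proof takes as input the recent theorem of OpenAI on
smooth shifted primes. From it we build random pairs of integers with equal
totient whose ratio is evenly distributed at very small scales, also within
residue classes. By a separate argument we prove that $\varphi$ is constant on
arbitrarily long arithmetic progressions, which Graham, Holt and Pomerance had
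deduced from the prime tuples conjecture.
\end{abstract}

\maketitle

\section{Introduction}

For integers $h\ge1$ and $r\ge3$, consider the counting functions
\begin{align*}
 S_h^\varphi(x)&=\#\{n\le x:\varphi(n)=\varphi(n+h)\},\\
 \mathcal C_{r,h}^\varphi(x)&=\#\{n\le x:\varphi(n)=\varphi(n+h)=\dots=\varphi(n+(r-1)h)\}.
\end{align*}
Erd\H os \cite{Erd45} conjectured that $\varphi$ is constant on arbitrarily long
runs of consecutive integers. Schinzel \cite{Sch} conjectured that
$S_h^\varphi(x)\to\infty$ for every $h$, and Erd\H os--Pomerance--S\'ark\"ozy
\cite{EPS} conjectured that $S_1^\varphi(x)\ge x^{1-\eps}$ for every $\eps>0$
and all large $x$.

Most quantitative work concerns upper bounds \cite{EPS,GHP,PPT,Yam}. The paper of
Li \cite{Li}, which prompted the present one, gives
\[
 S_h^\varphi(x)\ll x\exp\bigl\{-(\tfrac12-o(1))\sqrt{\log x\log\log x}\bigr\}
\]
for odd $h$ in a uniform range. Much less is known about the existence of
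solutions. Sierpi\'nski \cite{Sie} found one solution for each $h$, and a few
more are known for $h$ in large bounded ranges \cite{Sch,FS}. For even $h$,
Graham--Holt--Pomerance \cite{GHP} described families of solutions that come from
pairs of primes. Kim \cite{Kim} and Ford \cite{Ford} combined these with the
Maynard--Tao method, and Ford obtained infinitely many solutions for a positive
proportion of even shifts. These families are empty when $h$ is odd. Graham, Holt
and Pomerance also showed that the prime tuples conjecture implies the existence
of arbitrarily long arithmetic progressions on which $\varphi$ is constant. Ford
\cite[Theorem~2]{Ford} proved that some patterns of each length recur infinitely
often, but his method does not prescribe their shape.

The table places our results among these existence theorems.
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
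\toprule
Reference & shifts or patterns & conclusion\\
\midrule
Sierpi\'nski \cite{Sie} & every $h$ & at least one solution\\
Ford \cite{Ford} & a positive proportion of even $h$ & infinitely many solutions\\
Theorem~\ref{thm:main} & almost all $h\le H$, for $x^\delta\le H\le x^{1-\delta}$ & $x^{1-\delta}$ solutions up to $x$\\
\midrule
Graham--Holt--Pomerance \cite{GHP} & progressions of any length & exist under prime tuples\\
Theorem~\ref{thm:AP} & progressions of any length & exist unconditionally\\
\bottomrule
\end{tabularx}
\end{center}

\begin{theorem}[The conjectured lower bound for almost all shifts]\label{thm:main}
Fix $0<\delta<1/2$. As $x\to\infty$, uniformly for $x^\delta\le H\le x^{1-\delta}$,
\[
 \#\{1\le h\le H:S_h^\varphi(x)<x^{1-\delta}\}=o(H).
\]
\end{theorem}

\begin{corollary}[A typical shift]\label{cor:typical}
Fix $0<\eps<1$ and $A\ge2$. All $h$ outside a set of density zero satisfy
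\[
 S_h^\varphi(x)\ge x^{1-\eps}\qquad\text{whenever }h^{1+\eps}\le x\le h^A.
\]
In particular, for each fixed $B$, the equation $\varphi(n)=\varphi(n+h)$ has more
than $h^B$ solutions for almost all $h$.
\end{corollary}

\begin{proof}
Let $H/2<h\le H$. Apply Theorem~\ref{thm:main}, with $\delta$ small, at the
finitely many points $x=H^{1+j\eps/2}$, $1\le j\le2A/\eps$. Between these points
use the monotonicity of $S_h^\varphi$.
\end{proof}

\begin{theorem}[Long progressions with constant totient]\label{thm:AP}
For every $r\ge3$ there is $C_r$ such that, for all large $x$, some positive
integer $h\le(\log x)^{C_r}$ satisfies
\[
 \mathcal C_{r,h}^\varphi(x)\ge x\exp\{-\sqrt{\log x}\}.
\]
\end{theorem}

In both theorems the shift may grow with $x$. We do not prove that any fixed odd
shift has infinitely many solutions, and the case $h=1$ remains open.
Proposition~\ref{prop:exceptions} shows that Theorem~\ref{thm:main} would be false
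without an exceptional set.

\subsection{The input on shifted primes}
Write $P^+(m)$ for the greatest prime factor of $m$. We use the following theorem
of OpenAI \cite[Theorem~1.2]{OAI}: for each fixed $0<\eta<1/4$,
\begin{equation}\label{eq:input}
 \#\{2Z<p\le5Z:P^+(p-1)\le Z^\eta\}\ge Z^{1-o(1)}\qquad(Z\to\infty).
\end{equation}
This is the only result that we take from an unrefereed preprint. It enters only
in Lemma~\ref{lem:fiber}, and Theorem~\ref{thm:AP} does not depend on it.
Remark~\ref{rem:necessary} explains why Theorem~\ref{thm:main} needs an input of
this kind.

\subsection{Outline of the proofs and origin of the ideas}
By an argument of Erd\H os \cite{Erd35}, \eqref{eq:input} gives fibers of $\varphi$
with $x^{1-o(1)}$ elements up to $x$. Size alone says little about differences.
Such a set could consist of odd numbers, or lie in one residue class to a large
modulus, or correlate with $n^{it}$ for a very large $t$.

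We therefore multiply independent random pairs of three kinds. Pairs drawn from
large fibers supply the number of solutions (Section~\ref{sec:blocks}).
\emph{Switches}, based on the elementary identity
\begin{equation}\label{eq:switch}
 \varphi\bigl((u_1v_1+1)(u_2v_2+1)\bigr)=\varphi\bigl((u_2v_1+1)(u_1v_2+1)\bigr)
\end{equation}
for four distinct primes $u_iv_j+1$, remove the correlations with $n^{it}$. The
main estimate, Proposition~\ref{prop:flat}, says that a product of fibers and
switches at all scales has an integrable Mellin transform. Finally, a
\emph{corrector} of bounded size adjusts the residue classes
(Section~\ref{sec:correctors}). The circle method then shows that the difference
of the two products takes almost every value (Sections~\ref{sec:variance}
and~\ref{sec:main}).

Several devices are borrowed. The removal of a common divisor in
Lemma~\ref{lem:fiber} is the passage to a spread family used for the sunflower
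problem \cite{ALWZ}. Lemma~\ref{lem:switch} uses the Hal\'asz--Montgomery method
with a sieve majorant. The finite index argument in Lemma~\ref{lem:corrector} is
related to work on the group generated by the shifted primes \cite{Ell}. The minor
arcs are treated in the manner of Matom\"aki--Radziwi\l\l--Tao \cite{MRT}.

For Theorem~\ref{thm:AP} we apply the construction of \cite{GHP} to primes
$tL/a+1$, where $L$ has many divisors, as in \cite{AGP}. We find progressions among
the divisors $a$ by the transference method of Green and Tao \cite{GT,CFZ}, working
at polylogarithmic scale as in \cite{TZ}. Transference is also used in the recent
preprint \cite{GP} on geometric progressions of shifted primes.

\section{Preliminaries}

We write $e(\theta)=e^{2\pi i\theta}$, and a star restricts a sum to reduced
residues. The letter $p$ denotes a prime. The number $\eps>0$ is arbitrarily small
and may change from line to line. All random variables take finitely many values.
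Pairs of integers are multiplied coordinatewise. A \emph{test function modulo $q$}
is a function $g$ on $(\Z/q\Z)^2$ with $|g|\le1$.

\begin{lemma}[Vinogradov's estimate; {\cite[Theorem~8.25]{IK}, \cite[Lemma~4.1]{MRSTT}}]\label{lem:vino}
Let $N\ge2$, $F\ge N^4$ and $\alpha\ge1$ satisfy
$(\log\alpha)(\log F)^2<10^{-3}(\log N)^3$. Let $f$ be real and smooth on an
interval $I\subset[N,2N]$, with
$\alpha^{-l^3}F\le y^l|f^{(l)}(y)|/l!\le\alpha^{l^3}F$ for all $l\ge1$ and $y\in I$.
Then
\[
 \sum_{n\in I}e(f(n))\ll\alpha N\exp\{-2^{-18}(\log N)^3/(\log F)^2\}.
\]
\end{lemma}

\begin{lemma}[Large sieve]\label{lem:LS}
Let $D(\alpha,t)=\sum_{l\le N}c_le(\alpha l)l^{it}$, let $Q\ge1$, and let $I$ be an
interval with $|I|\ge1$. Then
\begin{align*}
 \sum_{q\le Q}\sideset{}{^*}\sum_{u\bmod q}|D(u/q,t)|^2&\ll(N+Q^2)\sum|c_l|^2,\\
 \sum_{q\le Q}\sideset{}{^*}\sum_{u\bmod q}\int_I|D(u/q,t)|^2\,dt&\ll(N+Q^2|I|)\sum|c_l|^2.
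\end{align*}
\end{lemma}

\begin{proof}
The first bound is the additive large sieve, which holds for coefficients on any
interval of length $N$. For the second, twist the coefficients so that $I=[-T,T]$.
Gallagher's lemma \cite[Theorem~1]{Gal} bounds each integral by a constant times
\[
 T^2\int_0^\infty\Bigl|\sum_{y<l\le ye^{1/T}}c_le(ul/q)\Bigr|^2\frac{dy}y.
\]
Apply the first bound to the inner sum, which has length $O(y/T)$.
\end{proof}

\begin{lemma}[Maynard {\cite[Theorem~3.1]{May}}]\label{lem:maynard}
There is an absolute constant $k_0$ with the following property. If
$a_1,\dots,a_{k_0}$ are fixed distinct positive integers and $y$ is large, then for
$\gg y/(\log y)^{k_0}$ integers $v\in(y,2y]$ at least two of the numbers $a_iv+1$
are prime.
\end{lemma}

\section{Fibers and switches}\label{sec:blocks}

Fix $y_0$, and call a set $\cZ$ of primes \emph{sparse} if it has at most $y^{3/4}$
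elements up to $y$ for every $y\ge y_0$. Our constructions avoid a given sparse set.
All estimates are uniform in that set.

\begin{lemma}[Large fibers without popular divisors]\label{lem:fiber}
There is a function $Z=Z(N)\ge(\log N)^3$, with $Z(N')\ge8Z(N)$ whenever $N'\ge N^2$,
such that the following holds for large $N$ and sparse $\cZ$. There are a set
$\mathcal P_N\subset(2Z,5Z]\setminus\cZ$ of at most $Z/(\log Z)^{10}$ primes and a
set $\cA_N\subset[1,N]$ of squarefree products of these primes, with
$|\cA_N|\ge N^{1-o(1)}$, on which $\varphi$ is constant. A uniformly random
$a\in\cA_N$ satisfies
\begin{equation}\label{eq:spread}
 \PP(d\mid a)\le d^{-3/4}\quad(d\ge1),\qquad
 \sum_{p\mid a}\frac1{p-1}\le\frac1{\log N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=(\log N)^\theta$, where $3\le\theta=\theta(N)\le\log\log N$ is nondecreasing
and tends to infinity. If it does so slowly enough, then by \eqref{eq:input} at least
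$2Z^{1-1/\theta}=2Z/\log N$ primes in $(2Z,5Z]$ have $P^+(p-1)\le\sqrt{\log N}$. Let
$\mathcal P_N$ consist of $\lfloor Z/\log N\rfloor$ of them outside $\cZ$.

Put $l=\lfloor\log N/\log5Z\rfloor$. There are at least
$(Z/\log^2N)^l=N^{1-o(1)}$ products of $l$ distinct primes of $\mathcal P_N$, all at
most $N$. Their totients have no prime factor above $\sqrt{\log N}$, so they take at
most $(2\log N)^{\sqrt{\log N}}=N^{o(1)}$ values. Hence $\varphi$ is constant on a
set $\cA$ of $N^{1-o(1)}$ such products.

Choose $g$ to maximize $g^{3/4}\#\{a\in\cA:g\mid a\}$. The maximum lies between
$|\cA|$ and $Ng^{-1/4}$, so $g=N^{o(1)}$. The set
$\cA_N=\{a/g:a\in\cA,\ g\mid a\}$ has at least $g^{-3/4}|\cA|$ elements, all with the
same totient. Maximality gives the first part of \eqref{eq:spread}, and the sum in the
second part is at most $l/Z$.
\end{proof}

\begin{lemma}[Switches]\label{lem:switch}
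There are absolute constants $C_0\ge1$ and $0<c_0<1$ with the following property. Let
$V$ be large, and let at most $V/(\log V)^5$ primes be forbidden. Then there are
distinct positive integers $u_1,u_2\le(\log V)^3$ and disjoint sets
$\cV_1,\cV_2\subset(V,V+V/\log V]$, each of size $\gg V/(\log V)^3$, such that the
numbers $u_iv+1$, for $i=1,2$ and $v\in\cV_1\cup\cV_2$, are distinct primes that are
not forbidden.

Moreover, let $(p,p')$ be either $(u_1v+1,u_2v+1)$ with $v$ uniform in $\cV_1$, or
$(u_2v+1,u_1v+1)$ with $v$ uniform in $\cV_2$. Put
\[
 M(t)=\max\bigl|\E\,g(p,p')(p/p')^{it}(p')^{i\xi}\bigr|,
\]
the maximum being over $|\xi|\le V^{1/8}$ and test functions $g$ to moduli
$q\le V^{1/8}$. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $V^6\le L\le\exp\{2(\log V)^{5/4}\}$ and $V^6\le|t_i-t_j|\le L$ for $i\ne j$,
\[
 \sum_{j=1}^nM(t_j)^2\le C_0+n\exp\{-c_0(\log V)^3/(\log L)^2\}.
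\]
\item If $V^6\le|t|\le\exp\{(\log V)^{5/4}\}$, then $M(t)\le1-c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of the primes.} Let $I=(V,V+V/\log V]$ and $U=\lfloor(\log V)^3\rfloor$.
By the Siegel--Walfisz theorem, for each $u\le U$ there are at least $|I|/(2\log V)$
integers $v\in I$ with $uv+1$ prime. Let $\cV(u_1,u_2)$ be the set of $v\in I$ for
which $u_1v+1$ and $u_2v+1$ are both prime, and let $\Delta=u_1u_2|u_1-u_2|$. The
inequalities of Cauchy--Schwarz and H\"older give, respectively,
\[
 \sum_{u_1\ne u_2}|\cV(u_1,u_2)|\gg\frac{U^2V}{(\log V)^3},\qquad
 \sum_{u_1\ne u_2}\Bigl(\frac\Delta{\varphi(\Delta)}\Bigr)^2\ll U^2.
\]
Fix a pair with $|\cV(u_1,u_2)|\gg(\Delta/\varphi(\Delta))^2V/(\log V)^3$. Delete
every $v$ that gives a forbidden prime. Each remaining $v$ shares a prime with at most
two others, so a third of them give distinct primes. Split these evenly into $\cV_1$
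and $\cV_2$. By symmetry we treat $\cV_1$.

Selberg's sieve \cite[Chapter~3]{HR} provides weights $|\lambda_d|\le1$, with
$\lambda_1=1$, supported on squarefree $d\le V^{1/8}$ coprime to $\Delta$, such that
\[
 \varpi(v)=\Bigl(\sum_{d\mid(u_1v+1)(u_2v+1)}\lambda_d\Bigr)^2
 \quad\text{satisfies}\quad
 \sum_{v\in I}\varpi(v)\ll\Bigl(\frac\Delta{\varphi(\Delta)}\Bigr)^2\frac V{(\log V)^3}\ll|\cV_1|.
\]
Note that $\varpi=1$ on $\cV_1$.

\emph{Proof of (i).} For $v\in I$ put
\[
 \psi_j(v)=g_j(v)\Bigl(\frac{u_1v+1}{u_2v+1}\Bigr)^{it_j}(u_2v+1)^{i\xi_j},
\]
where $|g_j|\le1$ has period $q_j\le V^{1/8}$, and where we allow $|\xi_j|\le V^{1/2}$.
Let $\langle f_1,f_2\rangle=|\cV_1|^{-1}\sum_{v\in I}\varpi(v)f_1(v)\overline{f_2(v)}$.
The indicator of $\cV_1$ has norm $1$, so the Hal\'asz--Montgomery inequality gives
\begin{equation}\label{eq:HM}
 \sum_j|\E\psi_j|^2\le\max_i\sum_j|\langle\psi_i,\psi_j\rangle|.
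\end{equation}
The term $j=i$ is $O(1)$. For $j\ne i$ put $t=t_i-t_j$, $\xi=\xi_i-\xi_j$ and
\[
 2\pi f(v)=t\log\frac{u_1v+1}{u_2v+1}+\xi\log(u_2v+1).
\]
With $\varrho=(v+1/u_2)/(v+1/u_1)$ we have
\[
 2\pi|f^{(l)}(v)|=(l-1)!\,(v+1/u_2)^{-l}\,|t(\varrho^l-1)+\xi|,\qquad
 |\varrho-1|\le|\varrho^l-1|\le2^l|\varrho-1|.
\]
Here $|t(\varrho-1)|\asymp F$, where $F=|t|\,|1/u_1-1/u_2|/V$ lies in $[V^4,L]$, while
$|\xi|\le V$. So Lemma~\ref{lem:vino} applies, with an absolute $\alpha$, along any
residue class to a modulus $m\le V^{1/2}$. The sum of $e(f(v))$ over such a class is
$\ll(V/m)\exp\{-c_1(\log V)^3/(\log L)^2\}$, with $c_1>0$ absolute.

Expand $\varpi$ as a sum over $d_1,d_2$, put $d=[d_1,d_2]$, and split into classes
modulo $m=[d,q_i,q_j]$. The divisibility condition selects $m\tau(d)/d$ classes. Since
$\sum_{d_1,d_2}\tau(d)/d\ll(\log V)^6$,
\[
 \langle\psi_i,\psi_j\rangle\ll(\log V)^9\exp\{-c_1(\log V)^3/(\log L)^2\}.
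\]
The logarithms are absorbed on decreasing $c_1$. Thus \eqref{eq:HM} is at most the
bound in (i).

\emph{Proof of (ii).} The maximum $M(t)$ is attained by a function $\psi$ of the above
form with $|\psi|=1$ and $\E\psi\ge0$. Fix an integer $n>4C_0+4$ and suppose that
$\E\psi>1-1/(2n^2)$. From $|1-\psi^j|\le j|1-\psi|$ we get
$\operatorname{Re}\E\psi^j\ge1/2$ for $j\le n$. The bound just proved applies to
$\psi,\psi^2,\dots,\psi^n$ and gives $n/4\le C_0+1$, a contradiction. So (ii) holds if
$c_0\le1/(2n^2)$.
\end{proof}

We call the two random pairs of primes in Lemma~\ref{lem:switch} \emph{halves}. The
\emph{switch at scale $V$} is their product, the halves being independent. Its two
coordinates are coprime and at most $V^3$, and they have equal totients by
\eqref{eq:switch}. We write $M_V(t)$ for the product of the functions $M(t)$ of the two
halves.

\section{Correcting totient ratios and residue classes}\label{sec:correctors}

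Let $(m,m')$ be a random pair of coprime positive integers. Its \emph{support} is the
set of primes that divide $mm'$ with positive probability. Put
\[
 \cW(m,m')=\sum_{d,d'\ge1}(dd')^{1/10}\,\PP(d\mid m,\ d'\mid m')^2\ge1.
\]
The \emph{cost} of the pair is $\log\cW(m,m')+\sum p^{-2/3}$, the sum being over the
support. A pair of small enough cost avoids any given finite set of primes.

We record two facts. First, suppose that the pair is uniform among $n$ pairs whose
products $mm'$ are pairwise coprime, are at most $Y$, and have at most two prime factors
counted with multiplicity. Then
\begin{equation}\label{eq:Wbasic}
 \cW(m,m')\le1+3Y^{1/10}/n.
\end{equation}
Second, let $(m,m')$ be defined on a finite probability space. Given the outcome
$\omega$, multiply it by a further random pair $(m_\omega,m'_\omega)$ whose support is
disjoint from that of $(m,m')$. The product satisfies
\begin{equation}\label{eq:Wproduct}
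 \cW\le\cW(m,m')\max_\omega\cW(m_\omega,m'_\omega).
\end{equation}
To see this, fix the parts of $d,d'$ composed of primes in the first support, and apply
Minkowski's inequality to the sum over the remaining parts.

\begin{lemma}[Correctors]\label{lem:corrector}
Let $q\ge1$, $\rho\in\mathbb Q_{>0}$ and $\eta>0$, and put $G=(\Z/q\Z)^\times$. There is
a random coprime pair $(m,m')$ of cost less than $\eta$ such that
$\varphi(m)/\varphi(m')=\rho$ always and $(m,m')\bmod q$ is uniform on $G^2$.
\end{lemma}

\begin{proof}
We may assume that $q$ is even. Define the \emph{type} of a pair coprime to $q$ to be
\[
 \bigl(\varphi(m)/\varphi(m'),\,m,\,m'\bigr)\in\mathbb Q_{>0}\times G\times G.
\]
Let $\Gamma$ be the set of those $\gamma$ for which there are random coprime pairs of
arbitrarily small cost whose type is always $\gamma$. From \eqref{eq:Wproduct} we obtain
the following principle.
\begin{enumerate}[label=$(\ast)$,leftmargin=2.5em]
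\item Given a pair of cost less than $\eta$, and an element $\gamma_\omega\in\Gamma$ for
each outcome $\omega$, we can multiply the type on each outcome by $\gamma_\omega$ and
keep the cost below $\eta$.
\end{enumerate}
We show that every element lies in $\Gamma$. The lemma then follows by applying $(\ast)$
to the constant pair $(1,1)$ on the uniform space $G^2$.

\emph{$\Gamma$ is a subgroup of finite index.} It contains the identity and is closed
under products by $(\ast)$. If $(\rho,u,u')\in\Gamma$, then exchanging the coordinates
shows that $(\rho^{-1},u',u)\in\Gamma$. The product of these two elements has finite
order, so $\Gamma$ contains inverses.

Take any $k_0$ distinct positive rationals and scale them to integers $a_i$ divisible by
$q$. By Lemma~\ref{lem:maynard}, for some $i\ne j$ and arbitrarily large $y$ there are
$\lceil y^{1/2}\rceil$ disjoint pairs of primes $(a_iv+1,a_jv+1)$ with $y<v\le2y$. By
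\eqref{eq:Wbasic}, a uniform choice among them has cost $O(y^{-1/6})$. Hence
$(a_i/a_j,1,1)\in\Gamma$. It follows that the index is at most $k_0|G|^2$.

\emph{Almost all primes and their squares have types in $\Gamma$.} For $s\in\{1,2\}$ and
$p\nmid q$, let $\gamma_s(p)$ be the type of $(p^s,1)$. Suppose that a coset
$\gamma\Gamma$ contains $\gamma_s(p)$ for at least $y^{1/2}$ primes $p\in(y,2y]$, for
arbitrarily large $y$. Choose $p$ uniformly from $\lceil y^{1/2}\rceil$ of them. Then
$(p^s,1)$ has cost $O(y^{-1/6})$, and by $(\ast)$ we can change its type to $\gamma$ on
every outcome. So $\gamma\in\Gamma$.

As there are finitely many cosets, the set $\mathcal B$ of primes $p\nmid q$ for which
$\gamma_1(p)$ or $\gamma_2(p)$ lies outside $\Gamma$ has $O(y^{1/2})$ elements up to $y$.
All other primes $p\nmid q$ satisfy
\begin{equation}\label{eq:goodprime}
 (p-1,p,1)\in\Gamma,\qquad(p,p,1)=\gamma_2(p)\gamma_1(p)^{-1}\in\Gamma.
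\end{equation}

\emph{Conclusion.} Let $a$ be a positive multiple of $q$, and let $u\in G$. Consider the
primes $p=ab+1$ with $b\equiv u\pmod q$. They are the primes in a reduced class modulo
$aq$. For any $z$, those for which $b$ has no prime factor $\ell\in\mathcal B$ with
$\ell\le z$ have relative density at least
$\prod_{\ell\in\mathcal B}(1-1/(\ell-1))>0$. The number of $p\le y$ with $\ell\mid p-1$
for some $\ell\in\mathcal B$, $\ell>z$, is
\[
 \ll z^{-1/2}y/\log y+y^{3/4},
\]
by Brun--Titchmarsh for $\ell\le\sqrt y$ and the bound $y/\ell$ for larger $\ell$. Taking
$z$ large, we find such a prime $p\notin\mathcal B$ for which $b$ has no prime factor in
$\mathcal B$. By \eqref{eq:goodprime}, both $(ab,1,1)$ and $(b,u,1)$ lie in $\Gamma$.
Hence so do $(a,u^{-1},1)$ and $(a^{-1},1,u^{-1})$, and these elements generate the whole
group.
\end{proof}

\section{A pair with evenly distributed ratio}\label{sec:core}

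Let $x^\delta\le H\le x^{1-\delta}$, with $x$ large. Fix an absolute integer $k\ge2$ with
\begin{equation}\label{eq:k}
 8C_0(1-c_0)^{(k-1)/10}\le\tfrac12,
\end{equation}
and let $j_0$ be a large fixed integer. In this section and the next, implied constants
may depend on $\delta,\eps,y_0,j_0$, but not on $x$, $H$ or $\cZ$.

Write $Y_j=\exp(2^j)$ for real $j$. Let $R$ be the number $Y_j$, with $j$ an integer, for
which
\[
 x^{\delta/400}<R\le x^{\delta/200}.
\]
Let $J$ be the largest integer with $Y_J^{100k}\le R$, and put
\[
 N_\infty=x/R^{96},\qquad T=xR^2/H.
\]
The \emph{core} $(b,b')$ is the product of the following independent random pairs.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item For each \emph{small scale} $N=Y_j\le R^{32}$, with $j\ge j_0$ an integer, and also
for $N=N_\infty$: a pair of independent uniform elements of $\cA_N$.
\item For each $V=Y_{i/k}$, with $i$ an integer and $kj_0\le i\le kJ$: a switch at scale
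$V$ that avoids $\cZ$ and all the sets $\mathcal P_N$ from (a).
\end{enumerate}
The sets $\mathcal P_N$ are disjoint. Together with $\cZ$ they contain
$O(y/(\log y)^{10})$ primes up to $y$. A switch uses only primes in $(V,V(\log V)^4]$, so
the switches in (b) exist and use disjoint sets of primes. Therefore
$\varphi(b)=\varphi(b')$.

In each coordinate the product of the switches is at most $Y_J^{6k}\le R^{1/10}$. Each
coordinate of each factor varies by a ratio of at most $1+O(1/\log N)$ or
$1+O(1/\log V)$; for the fibers this follows from \eqref{eq:spread} and the constancy of
$\varphi$. Let $X$ be any value of $b'$. If $j_0$ is large enough, then
\begin{equation}\label{eq:size}
 x^{1-\delta/2}\le X\le x/R,\qquad|\log(b'/X)|\le1,\qquad|\log(b/b')|\le\tfrac12,
\end{equation}
and, with an absolute constant $C_1$,
\begin{equation}\label{eq:coprime}
 \sum_{p\mid bb'}\frac1{p-1}\le C_12^{-j_0},\qquad\PP\bigl((b,b')>1\bigr)\le\tfrac12.
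\end{equation}
Here the bound for $b/b'$ follows from the first part of \eqref{eq:coprime}, and the last
bound follows from $\PP(p\mid b,\ p\mid b')\le p^{-3/2}$.

If $d,d'$ are composed of primes used in (a) and (b), write $d=d_ad_b$ and $d'=d'_ad'_b$
accordingly, and put
\[
 \Pi(d,d')=(d_ad'_a)^{-3/4}\,\PP(d_b\mid b,\ d'_b\mid b').
\]
Otherwise put $\Pi(d,d')=0$. Let $(\tilde b,\tilde b')$ be the core with at most two of
the small scales in (a) omitted. Define
\[
 \cN_{Q,d,d'}(t,\xi)=\max\bigl|\E\,g(\tilde b,\tilde b')\one_{d\mid\tilde b,\ d'\mid\tilde b'}
 (\tilde b/\tilde b')^{it}(\tilde b')^{i\xi}\bigr|,
\]
the maximum being over test functions $g$ to moduli $q\le Q$.

\begin{proposition}[Integrability of the Mellin transform]\label{prop:flat}
For $1\le Q\le R$, $1\le B\le R^2$ and $d,d'\le Q$,
\[
 \int_{-T}^T\int_{-B}^B\cN_{Q,d,d'}(t,\xi)\log(2+|t|)\,d\xi\,dt\ll\Pi(d,d')(QB)^\eps.
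\]
\end{proposition}

\begin{proof}
Put $U=2QB$. We may assume that every prime dividing $dd'$ belongs to a retained factor,
since otherwise $\cN_{Q,d,d'}=0$. Let $d_N$ be the part of $d$ composed of primes in
$\mathcal P_N$. With $a$ uniform in $\cA_N$, put
\[
 \Phi_N(t)=d_N^{3/4}\max_{q\le Q}\sum_{r\bmod q}
 \bigl|\E\,\one_{d_N\mid a,\ a\equiv r\ (q)}\,a^{it}\bigr|\le1.
\]
Let $\Phi$ be the product of the $\Phi_N$ over the retained scales, and define $\Phi'$ in
the same way from $d'$.

For fixed $q$, the maximum over test functions is the $\ell^1$ norm of a complex measure
on $(\Z/q\Z)^2$. This norm is submultiplicative under multiplicative convolution. A switch
with $V\ge U^8$ involves no prime dividing $dd'$, and its norm is at most $M_V(t)$. The
norm of any other switch is at most the probability of its divisibility conditions. Hence
\begin{equation}\label{eq:factor}
 \cN_{Q,d,d'}(t,\xi)\le\Pi(d,d')\,\Phi(t)\Phi'(t-\xi)\prod_{V\ge U^8}M_V(t).
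\end{equation}
Let $\mu$ be the measure on $[-T,T]$ with density $\Phi(t)\int_{-B}^B\Phi'(t-\xi)\,d\xi$.
It remains to prove that
\begin{equation}\label{eq:goal}
 \int\log(2+|t|)\prod_{V\ge U^8}M_V(t)\,d\mu(t)\ll U^\eps.
\end{equation}

\emph{Step 1: the fibers.} We claim that
\begin{equation}\label{eq:growth}
 \mu(I)\ll(U|I|)^\eps\qquad\text{for all intervals with }|I|\ge1.
\end{equation}
Write $a=d_Nl$. The class of $l$ modulo $q$ determines that of $a$. So Cauchy--Schwarz and
Parseval give
\[
 \Phi_N(t)^2\le d_N^{3/2}\sum_{q\le Q}\sideset{}{^*}\sum_{u\bmod q}
 \bigl|\E\,\one_{d_N\mid a}\,e(ul/q)l^{it}\bigr|^2.
\]
By Lemma~\ref{lem:LS} and $d_N\le Q$,
\begin{equation}\label{eq:mean}
 \int_I\Phi_N^2\ll d_N^{3/2}(N/d_N)^2|\cA_N|^{-2}\ll N^\eps\qquad(1\le|I|\le N/Q^3).
\end{equation}

We may assume that $I\subset[-T,T]$. Let $N_1$ be the least retained scale that is at least
$3Q^3B$. It is a small scale, because one of $R^8,R^{16},R^{32}$ is retained. Let $N_2$ be
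the least other retained scale that is at least $Q^3(|I|+3B)$. It exists because
$N_\infty\ge5R^3T$. Consecutive scales have logarithms of bounded ratio, so
$N_1N_2\ll(U|I|)^{O(1)}$.

Cover $I$ by consecutive intervals of length $B$, and let $I'$ run over their concentric
triples. By Cauchy--Schwarz and \eqref{eq:mean},
\[
 \sum_{I'}\Bigl(\int_{I'}\Phi\Bigr)^2
 \le\sum_{I'}\int_{I'}\Phi_{N_1}^2\int_{I'}\Phi_{N_2}^2\ll(N_1N_2)^\eps,
\]
and the same holds for $\Phi'$. Since $\mu(I)\le\sum_{I'}\int_{I'}\Phi\int_{I'}\Phi'$, this
proves \eqref{eq:growth}.

If $U^8>Y_J$, then $T\le x\le U^{O(1)}$, and \eqref{eq:goal} follows already. Otherwise let
$j_1\le J$ be the least integer with $j_1\ge j_0$ and $Y_{j_1}\ge U^8$.

\emph{Step 2: one switch at each integer scale.} Put $L_j=Y_j^6$ for $j\le J$, and
$L_{J+1}=x$. Then $\log L_{j+1}\ll\log Y_j$ for $j\le J$. For integers $j_1\le j\le J+1$
define
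\[
 \Lambda_j=\sup_{|I|=L_j}\int_I\prod_{i=j_1}^{j-1}M_{Y_i}\,d\mu.
\]
By \eqref{eq:growth}, $\Lambda_{j_1}\ll U^\eps$. We claim that
\begin{equation}\label{eq:recursion}
 \Lambda_{j+1}\le4C_0\Lambda_j+O(1).
\end{equation}
By the arithmetic-geometric mean inequality we may replace $M_{Y_j}$ by $M^2$, where $M$
belongs to one half of the switch. Divide an interval $I$ of length $L_{j+1}$ into pieces
of length $L_j$, the last possibly shorter, and maximize $M$ on each piece. The maximum
points of alternate pieces satisfy the hypothesis of Lemma~\ref{lem:switch}(i). The
exponential there is at most $\vartheta=Y_j^{-c_2}$, where $c_2>0$ depends only on
$\delta$. In each of the two alternating families, the maxima with $M^2\ge2\vartheta$
therefore satisfy $\sum M^2\le2C_0$. These pieces contribute at most $4C_0\Lambda_j$. The
others contribute at most $2\vartheta\mu(I)\ll1$, by \eqref{eq:growth}. This proves
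\eqref{eq:recursion}, and so $\Lambda_j\ll(4C_0)^jU^\eps$.

\emph{Step 3: the remaining switches.} For $j=\min(2j_1,J+1)$, the range $|t|\le L_j$
contributes $\ll(8C_0)^jU^\eps$ to \eqref{eq:goal}. This is acceptable because
$2^{j_1}\ll\log U$.

Now let $2j_1<j\le J+1$ and $L_{j-1}<|t|\le L_j$. Lemma~\ref{lem:switch}(ii) applies to
every $V=Y_{i/k}$ with $9j/10\le i/k\le j-1$, since $V^6\le L_{j-1}$ and
$(\log V)^{5/4}\ge2^{9j/8}\ge\log L_j$. All these scales exceed $U^8$. At least
$(k-1)(j/10-2)$ of them have $k\nmid i$ and so were not used in Step~2. By \eqref{eq:k},
this range contributes
\[
 \ll(8C_0)^j(1-c_0)^{(k-1)j/10}U^\eps\le2^{-j}U^\eps.
\]
Summing over $j$ proves \eqref{eq:goal}.
\end{proof}

Let $\cK(s)=\frac1{2\pi}\int_{-T}^T(1-|t|/T)e^{ist}\,dt$ be the Fej\'er kernel, which is
nonnegative and has integral $1$. For a test function $g$ put
\[
 f_g(s)=\E\,g(b,b')\,\cK\bigl(s+\log(b/b')\bigr).
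\]
Fix a smooth function $\chi$ supported on $[-2,2]$ and equal to $1$ on $[-1,1]$, and let
$\widehat\chi(\xi)=\int\chi(v)e^{-i\xi v}\,dv$. By \eqref{eq:size},
\begin{equation}\label{eq:cutoff}
 \frac1{2\pi}\int\widehat\chi(\xi)(b'/X)^{i\xi}\,d\xi=1.
\end{equation}

\begin{corollary}[Equicontinuous densities]\label{cor:density}
If $g$ is a test function modulo $q\le R$ and $0<|s-s'|\le1/2$, then
\[
 f_g(s)\ll q^\eps,\qquad f_g(s)-f_g(s')\ll\frac{q^\eps}{\log(1/|s-s'|)}.
\]
If $p\le R$ and $g$ is the indicator of the class $(0,0)$ modulo $p$, then
$f_g(s)\ll p^{-5/4}$.
\end{corollary}

\begin{proof}
Insert \eqref{eq:cutoff} and apply Proposition~\ref{prop:flat} on dyadic ranges of $\xi$.
The range $|\xi|>R^2$ contributes $O(x^{-2})$. This gives
\[
 \int_{-T}^T\bigl|\E\,g(b,b')(b/b')^{it}\bigr|\log(2+|t|)\,dt\ll q^\eps.
\]
The first two bounds follow, since $e^{ist}-e^{is't}\ll\log(2+|t|)/\log(1/|s-s'|)$. For the
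last one take $d=d'=p$ and use $\Pi(p,p)\le p^{-3/2}$.
\end{proof}

\section{The variance over the shifts}\label{sec:variance}

Let $(c,c')$ be a random coprime pair, independent of the core and supported in $\cZ$, with
$\varphi(c)=\varphi(c')$ and $|\log(c/c')|\le2$. Let $q_0=Q_0!$. The integer $Q_0$ and the
law of $(c,c')$ stay fixed as $x\to\infty$. Put $n=cb$ and $n'=c'b'$, so that
$\varphi(n)=\varphi(n')$, and define
\[
 \cR(h)=\E\,n'\one_{n-n'=h},\qquad
 \fS(h)=q_0\,\E\,\one_{n-n'\equiv h\ (q_0)}\,\cK\bigl(\log(n/n')\bigr).
\]

\begin{proposition}[Mean square approximation]\label{prop:variance}
There is $C_2$, depending only on $\delta,y_0,j_0$, such that
\[
 \sum_{H<h\le2H}|\cR(h)-\fS(h)|^2\le C_2\cW(c,c')Q_0^{-1/20}H+o(H).
\]
The term $o(H)$ may depend on $Q_0$ and on the law of $(c,c')$.
\end{proposition}

\begin{proof}
Fix a smooth function $w$ supported on $[1/2,3]$ and equal to $1$ on $[1,2]$. Put
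$\widehat\cR(\alpha)=\sum_h\cR(h)w(h/H)e(\alpha h)$, and define $\widehat\fS$ in the same
way. By Parseval it is enough to bound $\int_0^1|\widehat\cR-\widehat\fS|^2$. The major arcs
consist of the points $\alpha=u/q+\beta$ with $(u,q)=1$, $q\le R$ and $|\beta|\le R/H$. They
are disjoint.

\emph{Minor arcs.} In this step constants may depend on the law of $(c,c')$. By Jensen's
inequality we may condition on $(c,c')$ and on all the switches. Then $n$ and $n'$ are
independent and of order $X$. Their probability mass functions $\nu,\nu'$ are at most
\[
 \prod_N|\cA_N|^{-1}\le D/X,\qquad D=R^{1/9},
\]
because $X\le R^{1/10}\prod_NN$. Fourier inversion of $w$, Cauchy--Schwarz and Parseval give
$\int_0^1|\widehat\cR|\ll X\|\nu\|_2\|\nu'\|_2\ll D$.

Next, $\widehat\cR(\alpha)=\E\,e(\alpha n)\Theta(n)$, where
\[
 \Theta(y)=\sum_{n'}n'\nu'(n')e(-\alpha n')w\Bigl(\frac{y-n'}H\Bigr),\qquad
 \Theta\ll DH,\qquad\Theta'\ll D.
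\]
Write $n=al$, where $a\in\cA_R$ is the factor at scale $R$. All elements of $\cA_R$ have the
same order $R_1=R^{1-o(1)}$. Thus $l\ll X/R_1$, and each value of $l$ has probability at most
$DR/X$. By Cauchy--Schwarz in $l$ and partial summation,
\begin{align*}
 |\widehat\cR(\alpha)|^2
 &\le\frac{DR}X\,\E_{a,a'\in\cA_R}\Bigl|\sum_{l\ll X/R_1}
    \Theta(al)\overline{\Theta(a'l)}e\bigl(\alpha(a-a')l\bigr)\Bigr|\\
 &\ll D^3H^2R^{-1+o(1)}\sum_{|j|\le R}\min\Bigl(1,\frac R{H\|\alpha j\|}\Bigr).
\end{align*}
On the minor arcs, Dirichlet's theorem gives a reduced fraction with
$|\alpha-u/q|\le q^{-2}$ and $R<q\le H/R$. The last sum is then
$\ll1+(R/H)q\log q\ll\log x$. So the integral of $|\widehat\cR|^2$ over the minor arcs is
$\ll D^{5/2}HR^{-1/2+o(1)}=o(H)$.

\emph{A formula on the major arcs.} Condition on $(c,c')$ and put $T_1=c'X/H$, so that
$x^{\delta/2}\le T_1\le T/R^2$. With $s=\log(n/n')$ and $v=\log(b'/X)$, the quantity
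$y=(n-n')/H$ equals $T_1e^v(e^s-1)$. Hence $n'w(y)e(\beta Hy)$ is the value at $(s,v)$ of the
smooth function $\chi(v)c'Xe^vw(y)e(\beta Hy)$. Changing variables from $s$ to $y$, we find
that its Fourier transform is
\begin{gather*}
 \Psi_\beta(t,\xi)=H\int w(y)e(\beta Hy)\kappa(y;t,\xi)\,dy,\\
 \kappa(y;t,\xi)=\int\chi(v)\bigl(1+ye^{-v}/T_1\bigr)^{-1-it}e^{-i\xi v}\,dv.
\end{gather*}
Integration by parts in $s$ and $v$ gives
$\Psi_\beta\ll_AH(1+|t|/(T_1R)+|\xi|/R)^{-A}$ for every $A$. By Fourier inversion,
\begin{equation}\label{eq:major}
 \widehat\cR(u/q+\beta)=\frac1{4\pi^2}\E_{c,c'}\int_{-T}^T\int_{-R^2}^{R^2}
 \Psi_\beta(t,\xi)\,\mathcal E(t,\xi)\,d\xi\,dt+o(x^{-2}),
\end{equation}
where
\[
 \mathcal E(t,\xi)=\E_{b,b'}\,e\bigl(u(n-n')/q\bigr)(n/n')^{it}(b'/X)^{i\xi}.
\]
The phase in $\kappa$ has first derivative $-\xi+O(|t|/T_1)$, and its second derivative has
constant sign and size $\asymp|t|/T_1$. We use the first derivative test if $|t|/T_1$ is at
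most a small multiple of $|\xi|$, and the second derivative test otherwise. Together with
Plancherel's theorem this gives
\begin{equation}\label{eq:kernel}
 \kappa\ll(1+|\xi|)^{-1/2},\qquad
 \int|\Psi_\beta(t,\xi)|^2\,d\beta\ll\frac H{1+|\xi|},
\end{equation}
with absolute constants.

\emph{Large denominators.} Consider the arcs with $Q/2<q\le Q$, where $Q\le R$. Let
$(a_1,a_1')$ and $(a_2,a_2')$ be the factors at the two least scales $N\ge Q^2$. These are
small scales, both $\ll Q^8$. Write $b=a_1a_2\tilde b$ and $b'=a_1'a_2'\tilde b'$. For
$m\le Q$ put
\[
 \sigma(m,t)=\max_{(r,m)=1}\bigl|\E\,e(ra_1a_2/m)(a_1a_2)^{it}\bigr|.
\]
Let $F(\alpha)=\E\,e(\alpha a_1)a_1^{it}$ and $E_l=\sum^*_{r\bmod l}|F(r/l)|^2$. By
Lemma~\ref{lem:LS}, $\sum_{l\le Q}E_l\ll Q^\eps$. Each class modulo $m$ contains $a_2$ with
probability $\ll Q^\eps/m$, so
\[
 \sigma(m,t)\ll\frac{Q^\eps}m\sum_{r\bmod m}|F(r/m)|\le\frac{Q^\eps}m\sum_{l\mid m}(lE_l)^{1/2}.
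\]
By Cauchy--Schwarz and the divisor bound, uniformly in $t$,
\begin{equation}\label{eq:sigma}
 \sum_{m\le Q}m\,\sigma(m,t)^2\ll Q^\eps\sum_{l\le Q}E_l\sum_{m\le Q,\ l\mid m}\frac lm\ll Q^\eps.
\end{equation}

Split $\mathcal E$ into parts $\mathcal E_{d,d'}$ according to the values $d=(c\tilde b,q)$ and
$d'=(c'\tilde b',q)$. For each $q$ there are $O(Q^\eps)$ parts. Write $d=d_0d_1$, where $d_0$
is the part of $d$ composed of primes in $\cZ$, and likewise $d'=d_0'd_1'$. Averaging first
over $a_1,a_2,a_1',a_2'$ leaves a function of $(\tilde b,\tilde b')$ modulo $q$. Therefore
\[
 |\mathcal E_{d,d'}(t,\xi)|\le\one_{d_0\mid c,\ d_0'\mid c'}\,
 \sigma(q/d,t)\,\sigma(q/d',t-\xi)\,\cN_{Q,d_1,d_1'}(t,\xi).
\]
For fixed $d,d'$, \eqref{eq:sigma} gives
\[
 \sum_{\substack{Q/2<q\le Q\\ [d,d']\mid q}}\varphi(q)\,\sigma(q/d,t)^2\sigma(q/d',t-\xi)^2
 \ll Q^{1+\eps}\cdot\frac dQ\cdot\frac{d'}Q.
\]
Take the $L^2$ norm in $(q,u,\beta)$ of the part of \eqref{eq:major} that belongs to $d,d'$. By
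Minkowski's inequality, \eqref{eq:kernel}, and Proposition~\ref{prop:flat} on dyadic ranges of
$\xi$, this norm is
\[
 \ll\bigl(HQ^{-1+\eps}dd'\bigr)^{1/2}\,\PP(d_0\mid c,\ d_0'\mid c')\,\Pi(d_1,d_1').
\]
We square and sum over $[d,d']\le Q$, inserting the factor $(Q/[d,d'])^{9/10}\ge1$. Apart from
the negligible error in \eqref{eq:major}, the integral of $|\widehat\cR|^2$ over these arcs is
\[
 \ll HQ^{-1/10+\eps}\sum_{d,d'}\frac{dd'}{[d,d']^{9/10}}\,
 \PP(d_0\mid c,\ d_0'\mid c')^2\,\Pi(d_1,d_1')^2.
\]
This sum factors. The primes in $\cZ$ contribute $\cW(c,c')$. By \eqref{eq:Wbasic}, each half of
the switch at scale $V$ contributes $1+O(V^{-1/2})$. The primes of the fibers contribute at most
\[
 \sum_{d,d'}(dd')^{-1/2}[d,d']^{-9/10}=\prod_p\bigl(1+O(p^{-7/5})\bigr)\ll1.
\]
If $q\nmid q_0$, then $q>Q_0$. Summing over dyadic $Q$, we see that the arcs with $q\nmid q_0$
contribute $O(\cW(c,c')Q_0^{-1/20}H)+o(H)$ to $\int|\widehat\cR|^2$.

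\emph{Denominators dividing $q_0$.} We replace $\kappa$ by $(1-|t|/T)\widehat\chi(\xi)$. The
difference is
\[
 \ll\min\Bigl((1+|\xi|)^{-1/2},\frac{1+|t|}{T_1}\Bigr)
 \ll(1+|\xi|)^{-1/4}\,\frac{\log(2+|t|)}{\log x}.
\]
We have $|\mathcal E|\le\cN_{q_0,1,1}$, with no scale omitted. By Plancherel, Minkowski and
Proposition~\ref{prop:flat}, the replacement changes \eqref{eq:major} by $o(H^{1/2})$ in
$L^2(d\beta)$. By \eqref{eq:cutoff}, the new expression is
\[
 H\int w(y)e(\beta Hy)\,dy\cdot\E\,e\bigl(u(n-n')/q\bigr)\cK\bigl(\log(n/n')\bigr)+o(1).
\]
The function $\fS$ has period $q_0$, and Corollary~\ref{cor:density} bounds it in terms of
$q_0$. By Poisson summation, $\widehat\fS$ is given by the same expression on the arcs with
$q\mid q_0$ and is $o(1)$ elsewhere. Combining the three ranges of $\alpha$ proves the
proposition.
\end{proof}

\section{Proof of the theorem for almost all shifts}\label{sec:main}

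\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eta<1$. We show that, for large $x$ and $x^\delta\le H\le x^{1-\delta}$, at most
$8\eta H$ integers $h\in(H,2H]$ have $S_h^\varphi(x)<x^{1-\delta}$. The theorem follows by
applying this on dyadic intervals, with $\delta/2$ in place of $\delta$. The parameters are
chosen in the order in which they appear.

\emph{Step 1: reserved primes.} Choose $K$ with $(5/6)^K\le\eta$. Distribute the odd primes
cyclically among $K$ classes. Let $\mathcal T_i$ consist of all primes of class $i$ in
$(2^{l_0},2^{l_1}]$, together with four primes of that class from each later dyadic interval.
Take $l_0$ large and then $l_1$ large. The numbers $\log(p/(p-1))$, $p\in\mathcal T_i$, then
decrease to zero, each is at most the sum of the later ones, and their total exceeds $\log6$. By
the greedy algorithm, the values $A/\varphi(A)\le6$, for squarefree $A$ composed of primes in
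$\mathcal T_i$, are dense in $[1,6]$.

Let $\cZ_0=\{2\}\cup\bigcup_i\mathcal T_i$. Fix $y_0$ so that the union of $\cZ_0$ with any set
of primes satisfying $\sum p^{-2/3}\le1$ is sparse. Fix $j_0$ large enough for
Section~\ref{sec:core}, with $C_12^{-j_0}\le\eta/K$.

\emph{Step 2: an interval of positive density.} Let $g_q$ be the indicator of $(b,b',q)=1$. By
Corollary~\ref{cor:density} there is a constant $P$ such that
\[
 f_{g_{q_0}}\ge f_{g_{P!}}-\tfrac1{20}\qquad\text{whenever }Q_0\ge P\text{ and }q_0=Q_0!\le R.
\]
By \eqref{eq:size} and \eqref{eq:coprime}, $\int_{-1}^1f_{g_{P!}}\ge\frac12-o(1)$. So
$f_{g_{P!}}(s_0)\ge1/5$ for some $s_0\in[-1,1]$. By equicontinuity there is $\ell_0>0$ such that
\begin{equation}\label{eq:positive}
 f_{g_{q_0}}(s)\ge\tfrac1{10}\qquad(|s-s_0|\le\ell_0).
\end{equation}
The point $s_0$ depends on the core, but $P$ and $\ell_0$ are independent of $x$, $H$, $\cZ$ and
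$Q_0$.

\emph{Step 3: the multipliers.} Consider pairs $(z,z')$ of the forms $(A,1)$, $(1,A)$, $(2A,1)$
and $(2,A)$, with $A$ as in Step~1, and put
\[
 s(z,z')=\log\frac{z/\varphi(z)}{z'/\varphi(z')}.
\]
Since $2e<6$, we can fix a finite list of such pairs, all with $|s(z,z')|\le1$, that has the
following property. For each $i\le K$, each parity and each $s_0\in[-1,1]$, the list contains a
pair with $A$ composed of primes in $\mathcal T_i$, with $zz'$ of the given parity, and with
$|s(z,z')-s_0|\le\ell_0$.

Choose $Q_0\ge P$ so large that all pairs in the list satisfy $zz'\le Q_0$ and
\begin{equation}\label{eq:Q0}
 2C_2\cW(z,z')Q_0^{-1/20}\le10^{-4}\eta/K.
\end{equation}
For each of them apply Lemma~\ref{lem:corrector} with $q=q_0$ and $\rho=\varphi(z')/\varphi(z)$.
This gives a pair $(m,m')$ of cost less than $\eta'$, where $\eta'$ is very small in terms of all
previous choices. Put $(c,c')=(zm,z'm')$. This pair is coprime, and
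\[
 \varphi(c)=\varphi(c'),\qquad\log(c/c')=s(z,z')+O(\eta'),\qquad\cW(c,c')\le2\cW(z,z').
\]
Let $\cZ$ be the union of $\cZ_0$ and the supports of all the pairs $(m,m')$. It is sparse. Only
now do we take $x$ large and construct the core. For its point $s_0$ we select $2K$ pairs from
the list, one for each $i$ and each parity.

\emph{Step 4: the local factors.} Fix a selected pair and put $s=s(z,z')$. Call $h$
\emph{admissible} for this pair if $(h,A)=1$ and $h\not\equiv zz'\pmod2$. Let $f_{r,r'}\ge0$
denote $f_g$ when $g$ is the indicator of the class $(r,r')$ modulo $q_0$. If $\eta'$ is small
enough, Corollary~\ref{cor:density} allows us to replace $\log(c/c')$ by $s$, and we obtain
\begin{equation}\label{eq:singular}
 \fS(h)\ge\sum_{r,r'\bmod q_0}f_{r,r'}(s)\;q_0\,\PP\bigl(zrm-z'r'm'\equiv h\ (q_0)\bigr)-\tfrac1{100}.
\end{equation}
Keep only the classes that the core attains and that satisfy $(r,r',q_0)=1$. By
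\eqref{eq:positive}, their weights $f_{r,r'}(s)$ add up to at least $1/10$. For each of them
$(rr',2zz')=1$ and $\sum_{p\mid(rr',q_0)}1/p\le\eta/K$.

Suppose that $h$ is admissible and $(h,rr',q_0)=1$. Since $(m,m')$ is uniform on pairs of units,
the quantity $q_0\PP(\cdots)$ in \eqref{eq:singular} is a product over the primes $p\mid q_0$. No
such prime divides both $zr$ and $z'r'$. If $p$ divides one of them, then $p\nmid h$ and the
factor is $p/(p-1)$. If $p$ divides neither, the factor is $p/(p-1)$ when $p\mid h$ and
$1-(p-1)^{-2}$ otherwise. By the parity condition the factor at $2$ equals $2$. So the product is
at least
\[
 2\prod_{p>2}\bigl(1-(p-1)^{-2}\bigr)>1.
\]
By Markov's inequality, for all but a proportion $2\eta/K$ of the residues $h$ modulo $q_0$, the
classes with $(h,rr',q_0)=1$ carry at least half of the weight. If such an $h$ is admissible, then
$\fS(h)\ge1/25$. By Proposition~\ref{prop:variance} and \eqref{eq:Q0}, it follows that
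$\cR(h)\ge1/50$ for all but $3\eta H/K$ of the admissible $h\in(H,2H]$.

\emph{Step 5: counting solutions.} For each parity, the $K$ selected integers $A$ are odd and
pairwise coprime, and $\varphi(A)/A\ge1/6$. So at most $((5/6)^K+o(1))H$ integers $h\in(H,2H]$ are
admissible for no selected pair. Hence all but $8\eta H$ of them satisfy $\cR(h)\ge1/50$ for some
selected pair.

We always have $n'\le x$. Each value of $(n,n')$ determines the factor at scale $N_\infty$, so it
has probability at most $|\cA_{N_\infty}|^{-2}\le x^{-2+0.97\delta}$. Thus
\[
 \tfrac1{50}\le\cR(h)\le x\cdot x^{-2+0.97\delta}\,S_h^\varphi(x),
\]
and $S_h^\varphi(x)\ge x^{1-\delta}$ for large $x$.
\end{proof}

\section{Long progressions with constant totient}

The notation of this section is independent of the preceding ones. Fix $r\ge3$. A function
$\nu\colon\Z/P\Z\to[0,\infty)$ satisfies the \emph{linear forms condition} if
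\begin{equation}\label{eq:LF}
 \E\prod_{(j,\omega)\in\mathcal S}\nu\Bigl(\sum_{i\ne j}(i-j)x_i^{(\omega_i)}\Bigr)=1+o(1)
\end{equation}
as $P\to\infty$, for every set $\mathcal S$ of pairs $(j,\omega)$ with $1\le j\le r$ and
$\omega\in\{0,1\}^{\{1,\dots,r\}\setminus\{j\}}$. Here the $2r$ variables $x_i^{(0)},x_i^{(1)}$ are
independent and uniform in $\Z/P\Z$.

\begin{lemma}[Relative Szemer\'edi theorem {\cite[Theorem~2.4]{CFZ}}]\label{lem:CFZ}
Fix $\eta>0$. If $\nu$ satisfies \eqref{eq:LF}, $0\le f\le\nu$, $\E f\ge\eta$, and $P$ is large,
then
\[
 \E_{a,d}f(a)f(a+d)\cdots f(a+(r-1)d)\gg_{r,\eta}1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Constants may depend on $r$. Put $m=r2^r$ and $y=(\log x)^{1/3}$, and take a prime
$P\asymp(\log x)^{4^m+4m+1}$. By the Landau--Page theorem \cite[Chapters~14 and~20]{Dav}, there is
a prime $p_0=p_0(x)\to\infty$ such that
\begin{equation}\label{eq:page}
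 \pi(X;q,1)\sim\frac X{\varphi(q)\log X}
 \qquad(\sqrt x\le X\le x,\ \log q\ll y,\ p_0\nmid q).
\end{equation}
Indeed, one takes the largest prime factor of the exceptional conductor, if there is one. Put
\[
 L=\prod_{p\le y,\ p\ne p_0}p^{1+\lfloor\log P/\log p\rfloor},\qquad
 \mathcal D=\{1\le a<P/2:P^+(a)\le y,\ p_0\nmid a\}.
\]
Then $\log L\ll y$. Since $\log P/\log y$ is bounded, Dickman's theorem gives
$|\mathcal D|\gg P$. For $a\in\mathcal D$, the number $L/a$ is an integer divisible by all primes
$p\le y$ other than $p_0$. Let $t$ be a uniform integer in $(T/2,T]$, where $T=x/(2LP^r)$.

\emph{A majorant.} Put $z=x^{1/(10m)}$. Let $\lambda_d$ be Selberg's weights on the squarefree
$d\le z$ that have no prime factor up to $P$. Thus $\lambda_1=1$, $|\lambda_d|\le1$ and
\[
 \sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}=\frac1G,\qquad G=\sum_d\frac1{\varphi(d)},\qquad
 \frac{\log x}{\log P}\ll G\ll\log x.
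\]
Regard $\mathcal D$ as a subset of $\Z/P\Z$, and define
\[
 \nu_t(a)=G\Bigl(\sum_{d\mid tL/a+1}\lambda_d\Bigr)^2\quad(a\in\mathcal D),\qquad
 \nu_t(a)=1\quad(a\notin\mathcal D).
\]
We claim that, for $l\le m$,
\begin{equation}\label{eq:correlation}
 \E_t\prod_{i=1}^l\nu_t(a_i)=
 \begin{cases}
  1+o(1)&\text{if the $a_i$ are distinct},\\
  o(P)&\text{in all cases}.
 \end{cases}
\end{equation}
We may assume that all $a_i$ lie in $\mathcal D$. Expand the squares. Replacing each count of
values of $t$ by the corresponding density costs $O(G^lz^{2l}/T)=o(1)$ in total. A prime $p>P$
divides $tL/a+1$ exactly when $tL\equiv-a\pmod p$. So the expectation is always
$\ll G^l\prod_{p\le z}(1+4^l/p)=o(P)$. If the $a_i$ are distinct, their classes modulo $p$ are
distinct. The main term is then
\[
 G^l\sum\prod_{i=1}^l\frac{\lambda_{d_i}\lambda_{d_i'}}{[d_i,d_i']},
\]
restricted to pairwise coprime moduli $[d_i,d_i']$. Without this restriction it equals $1$. The
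omitted terms contribute $\ll G^l(\log x)^{3l}\sum_{p>P}p^{-2}=o(1)$. This proves
\eqref{eq:correlation}.

The linear forms in \eqref{eq:LF} are distinct and nonzero modulo $P$. With two independent copies
of the variables there are at most $m$ forms, and their values are distinct with probability
$1-O(1/P)$. By \eqref{eq:correlation}, each average in \eqref{eq:LF} for $\nu_t$ has first and
second moment $1+o(1)$ as a function of $t$. By Chebyshev's inequality, $\nu_t$ satisfies the
linear forms condition, with a uniform error term, for all but $o(T)$ values of $t$.

\emph{The primes.} Put $f_t(a)=G$ if $a\in\mathcal D$ and $tL/a+1$ is prime, and $f_t(a)=0$
otherwise. These primes exceed $z$, so $f_t\le\nu_t$. For $a\in\mathcal D$, \eqref{eq:page} gives
\[
 \E_tf_t(a)\gg\frac G{\log x}\cdot\frac{L/a}{\varphi(L/a)}\gg\frac{\log y}{\log P}\gg1.
\]
Also $\E_t(\E_af_t)^2\le\E_t(\E_a\nu_t)^2=1+o(1)$. By Cauchy--Schwarz, $\E_af_t\gg1$ for $\gg T$
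values of $t$, and Lemma~\ref{lem:CFZ} applies to almost all of these. The progressions with $d=0$
contribute at most $G^r/P=o(1)$. A progression modulo $P$ that lies in $[1,P/2)$ is a progression
of integers. Hence, for $\gg T$ values of $t$, there is a progression $a_1<\dots<a_r$ in
$\mathcal D$ such that all $p_i=tL/a_i+1$ are prime. One progression serves for $\gg T/P^2$ values
of $t$.

\emph{Equal totients.} Put $D=a_1\cdots a_r$ and
\[
 n_i=Da_ip_i=D(tL+a_i)\le x.
\]
These integers form a progression with difference $h=D(a_2-a_1)\le P^{r+1}$. Since $a_i\mid D$ and
$p_i>P$,
\[
 \varphi(n_i)=\varphi(D)\,a_i\,(p_i-1)=\varphi(D)\,tL,
\]
which does not depend on $i$. Therefore $\mathcal C_{r,h}^\varphi(x)\gg T/P^2\ge xe^{-O(y)}$.
\end{proof}

\section{Further consequences and limitations}

\begin{proposition}[Exceptional shifts]\label{prop:exceptions}
Let $x$ be large, and let $h\le x$ be odd and divisible by every odd prime up to
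$y=(\log x)^{2/3}$. Then $S_h^\varphi(x)\le4h$. Consequently the exceptional set in
Theorem~\ref{thm:main} has at least $H\exp\{-2(\log x)^{2/3}\}$ elements.
\end{proposition}

\begin{proof}
Let $n\le x$ be a solution, and let $n_0$ and $n_1$ be the even and odd members of $\{n,n+h\}$.
They have the same odd prime factors up to $y$. Only $o(\log x)$ prime factors of $n_1$ exceed
$\log x$, so Mertens' theorem gives $\prod_{p\mid n_1,\,p>y}(1-1/p)\ge2/3-o(1)$. Hence
\[
 \frac{n_1}{n_0}=\frac{\varphi(n_0)/n_0}{\varphi(n_1)/n_1}\le\frac34+o(1)<\frac45,
\]
which forces $n<4h$. For the last assertion, count these shifts up to $H/5$.
\end{proof}

\begin{remark}[Large fibers are necessary]\label{rem:necessary}
With $H=x^{1-\delta}$, Theorem~\ref{thm:main} gives $\gg x^{2-2\delta}$ pairs of integers up to
$2x$ with equal totient. So some fiber of $\varphi$ has $\gg x^{1-2\delta}$ elements up to $2x$.
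Any proof of Theorem~\ref{thm:main} therefore yields Erd\H os's conjecture on popular totient
values, which is deduced from \eqref{eq:input} in \cite{OAI}.
\end{remark}

\end{document}
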